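\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,fullpage}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{notation*}{Notation}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Gal}{\mathrm{Gal}}

\begin{document}
\title{A short proof of the unit index formula for $S$-class numbers in dihedral extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F/k$ be a dihedral extension of number fields of degree $2p$, with $p$ an odd prime. A theorem
of Bartel gives the Brauer--Kuroda quotient of $S$-class numbers of $F/k$ as an explicit multiple of
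a unit index. We deduce this theorem, for all $k$ and $S$, from the analytic class number formula and
one short exact sequence of lattices, applied once to the units and once to the places. No regulator
constants, integral representation theory, cohomology or class field theory are needed. The same
argument gives a closed formula in degree $2q$ for every odd $q$.
\end{abstract}
\tableofcontents

\section{Introduction}
Relations between the class numbers of a number field and of its subfields go back to Dirichlet's
work \cite{Dir} on biquadratic fields. Brauer \cite{Bra} and Kuroda \cite{Kur} found their general
source: a relation between permutation characters of a Galois group gives an identity of zeta
functions, and hence one of class numbers and regulators. For a given group, one then tries to replace
the regulators by an index of unit groups. For dihedral extensions of $\bQ$ this was done by
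Halter-Koch.

\begin{thm*}[\cite{HK}]
Suppose that $F/\bQ$ is dihedral of degree $2p$, with $p$ an odd prime. Let $K$ be its quadratic
subfield and $L,L'$ two different subfields of degree $p$. The units of $K$, $L$ and $L'$ generate a
subgroup of index $p^m h(F)/(h(K)h(L)^2)$ in the units of $F$, where $m=1$ for imaginary $K$ and
$m=2$ for real $K$.
\end{thm*}

Other base fields were treated by Walter \cite{Wal}, who allows Frobenius groups, by Jaulent
\cite{Jau} and by Lemmermeyer \cite{Lem}. The formula for $S$-class numbers over any base field is
the main theorem of Bartel's paper \cite{Bar}. We write $h_S(M)$ for the $S$-class number of a field
$M$, $E_M$ for its group of $S$-units, and $r_S(M)$ for the rank of $E_M$.

\begin{thm}[{\cite[Theorem 1.1]{Bar}}]\label{thm:p}
Suppose that $F/k$ is a dihedral extension of number fields of degree $2p$, with $p$ an odd prime.
Let $K/k$ be its quadratic subextension and $L/k$, $L'/k$ two different subextensions of degree $p$.
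Fix a finite Galois stable set $S$ of places of $F$ containing all Archimedean places. Let $a$ count
the places of $k$ below $S$ whose decomposition group is all of $\Gal(F/k)$. Put $\delta=3$ if
$L=k(\sqrt[p]{u})$ for some $u\in E_k$ of infinite order, and $\delta=1$ if not. Then
\[
\frac{h_S(F)h_S(k)^2}{h_S(K)h_S(L)^2}=p^{\alpha/2}\,[E_F:E_LE_{L'}E_K],
\qquad
\alpha=2r_S(k)-r_S(K)-\frac{r_S(F)-r_S(K)}{p-1}+a-\delta .
\]
\end{thm}

Our aim is a short proof of this theorem. The argument does not need $p$ to be prime, so we prove the
following statement and then specialise it.

\begin{thm}\label{thm:q}
Suppose that $F/k$ is a dihedral extension of number fields of degree $2q$, with $q\geq3$ odd. Let
$K$ and $S$ be as above, and let $L,L'$ be the fixed fields of two involutions that generate
$\Gal(F/k)$. For each place $v$ of $k$ below $S$, let $d_v$ be the odd part of the order of a
decomposition group at $v$. Let $t$ be the order of the torsion subgroup of $E_L/E_k$. Then
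\[
\frac{h_S(F)h_S(k)^2}{h_S(K)h_S(L)^2}
=\frac{\prod_v d_v}{t\cdot q^{\,r_S(K)-r_S(k)+1}}\;[E_F:E_LE_{L'}E_K].
\]
\end{thm}

For composite $q$, \cite{Bar} describes how to obtain a formula, with several correcting indices, by
applying Theorem \ref{thm:p} along a tower. For ordinary class numbers, unit index formulae in degree
$2q$ are already in \cite{Wal} and \cite{CN}.

The proof in \cite{Bar} turns the quotient of regulators into a regulator constant, evaluates this
constant on each indecomposable lattice in Lee's classification \cite{Lee}, and restores the roots of
unity by a case analysis. Bartel and de Smit \cite{BdS} removed the classification, and theirs is the
simplest earlier proof of the full theorem that we know. It still rests on regulator constants,
through \cite[Proposition 2.15 and Theorem 3.2]{Bar}, and it ends with two auxiliary functions and a
kernel that remain to be evaluated for the group at hand. For ordinary class numbers there is also a
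proof by class field theory, due to Caputo and Nuccio \cite{CN}. Caputo \cite{Cap} has recently
rederived their cohomological formula from regulator constants.

Our proof is arranged as follows. In section \ref{sec:lattices} we find the kernel of the addition map
$A_K\oplus A_L\oplus A_{L'}\to A_F$ for any family of lattices $A_M$ that is compatible with
inclusions, conjugation and norms. We do not ask that $A_M$ be the fixed part of $A_F$. Because of
this, the same lemma covers both the places and the units modulo torsion, and the regulators appear as
indices between these two families. There is no pairing to choose, no module to decompose, and no
separate argument at the prime $2$. Section \ref{sec:main} deduces the theorems, and section
\ref{sec:examples} gives two examples.

Several ingredients are borrowed. Comparing units with a lattice built from the places is the method
of Brauer \cite{Bra} and Walter \cite{Wal}. De Smit \cite[Theorem 2.2]{Smi} makes this comparison for
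$S$-units along a map of permutation modules, and Proposition \ref{prop:compare} is in the same spirit.
The addition map is the one used in \cite[\S4]{Smi} and \cite[\S4]{BdS}. Embedding the places of a
subfield by a norm is Tate's convention \cite[Chap.~I]{Tat}. The use of the two involutions in Lemma
\ref{lem:places} is a variant of a lemma of Lemmermeyer \cite{Lem}; see also \cite[\S2]{CN}. What we
add is Lemma \ref{lem:exact} and the direct evaluation of all terms that it permits.

\begin{notation*}
We work in the setting of Theorem \ref{thm:q}. Put $G=\Gal(F/k)$, and let $\sigma,\sigma'$ be the
involutions fixing $L,L'$. Then $\varpi=\sigma'\sigma$ generates $C=\Gal(F/K)$. Let
$\epsilon:G\to\{\pm1\}$ be the character with kernel $C$. For $H\leq G$ put $N_H=\sum_{h\in H}h$. The
letters $M,M'$ always stand for one of the five fields $F,K,L,L',k$.

\medskip
\begin{tabular}{l p{0.76\textwidth}}
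$S_M$ & the set of places of $M$ below $S$.\\
$\mu(M)$ & the group of roots of unity in $M$.\\
$\|\cdot\|_w$ & the normalised absolute value at a place $w$. The product formula holds, and
 $\|u\|_\fP=\|u\|_w^{[F_\fP:M_w]}$ if $u\in M$ and $\fP\in S$ lies above $w\in S_M$.\\
$R_S(M)$ & the $S$-regulator $|\det(\log\|u_i\|_w)|$, where the $u_i$ form a basis of $E_M/\mu(M)$
 and $w$ runs over $S_M$ with any one place omitted.\\
$V_M$ & the subspace of the permutation module $\bR[S]$ fixed by $\Gal(F/M)$.
\end{tabular}
\medskip

Since $q$ is odd, $\sigma$ and $\sigma'$ are conjugate, and $C$ is the commutator subgroup of $G$. The
abelian extension $k(\mu(F))$ of $k$ therefore lies in $K$. As $K\cap L=k$, we get
\begin{equation}\label{eq:mu}
\mu(F)=\mu(K),\qquad \mu(L)=\mu(k).
\end{equation}
\end{notation*}

We quote three classical results, for which see \cite[Chaps.~0 and I]{Tat}. Here $\zeta_{M,S}$ is the
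Dedekind zeta function of $M$ without its Euler factors at $S_M$.
\begin{itemize}
\item \textbf{Unit theorem.} We have $r_S(M)=|S_M|-1$ and $R_S(M)\neq0$.
\item \textbf{Class number formula.} The leading Taylor coefficient of $\zeta_{M,S}$ at $0$ is
$-h_S(M)R_S(M)/|\mu(M)|$.
\item \textbf{Artin formalism.} If $\bigoplus_i\bQ[G/H_i]\cong\bigoplus_j\bQ[G/H'_j]$, then
$\prod_i\zeta_{F^{H_i},S}=\prod_j\zeta_{F^{H'_j},S}$.
\end{itemize}

\section{Regulator quotients and systems of lattices}\label{sec:lattices}
All lattices have full rank. For lattices $A,B$ in the same real vector space, let $(A:B)$ be the
absolute value of the determinant of a matrix expressing a basis of $B$ in terms of a basis of $A$.
Then $(A:B)(B:B')=(A:B')$, and $(A:B)=[A:B]$ if $B\subseteq A$.

\subsection{Systems of lattices}
\begin{defn}
A \emph{system} $A$ consists of a lattice $A_M\subset V_M$ for each of the five fields $M$, such that
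\begin{itemize}
\item[(a)] $gA_M\subseteq A_{M'}$ whenever $g\in G$ and $gM\subseteq M'$;
\item[(b)] $(1+\sigma)A_K\subseteq A_k$ and $N_CA_L\subseteq A_k$.
\end{itemize}
For a system $A$ we put
\[
A_+=A_K+A_L+A_{L'},\qquad A_0=A_L\cap V_k,\qquad Q(A)=[A_F:A_+],\qquad t(A)=[A_0:A_k].
\]
\end{defn}
Both $A_0$ and $A_k$ are lattices in $V_k$, and $A_L/A_0\subset V_L/V_k$ is torsion free. So $t(A)$ is
the order of the torsion subgroup of $A_L/A_k$.

\begin{lem}\label{lem:exact}
For every system $A$, the sequence
\[
0\longrightarrow A_k\oplus A_0\longrightarrow A_K\oplus A_L\oplus A_{L'}\longrightarrow A_+
\longrightarrow0
\]
is exact, where the first map is $(x,y)\mapsto(x,y,-x-y)$ and the second is addition.
\end{lem}
\begin{proof}
Choose $g\in G$ with $gL=L'$. Then $gA_L=A_{L'}$ by (a), and $g$ fixes $V_k$ pointwise, so
$A_0=A_{L'}\cap V_k$. Thus the first map is well defined, and it remains to see that its image
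contains the kernel of the second.

Let $x+y+y'=0$ with $x\in A_K$, $y\in A_L$, $y'\in A_{L'}$. Apply $\sigma'-1$. Since $\sigma'y'=y'$ and
$\sigma'y=\sigma'\sigma y=\varpi y$, we obtain
\[
(\varpi-1)y=(1-\sigma')x .
\]
The operator $N_C$ kills the left side and multiplies the right side, which lies in $V_K$, by $q$. So
both sides vanish. Hence $x$ and $y$ are fixed by $G$, and then so is $y'$. It follows that
$y,y'\in A_0$, and that $x=-y-y'$ lies in $A_L$ as well as in $A_K$. By (b), both $2x=(1+\sigma)x$ and
$qx=N_Cx$ lie in $A_k$. As $q$ is odd, $x\in A_k$.
\end{proof}

\begin{prop}\label{prop:compare}
Let $A$ and $B$ be systems with $Q(A)$ finite. Then $Q(B)$ is finite, and
\[
\frac{(A_K:B_K)(A_L:B_L)(A_{L'}:B_{L'})}{(A_F:B_F)(A_k:B_k)^2}=\frac{Q(B)\,t(A)}{Q(A)\,t(B)} .
\]
\end{prop}
\begin{proof}
Both $A_+$ and $B_+$ span $V_K+V_L+V_{L'}$. This space is $V_F$ because $Q(A)$ is finite, so $Q(B)$ is
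finite too. The sequences of Lemma \ref{lem:exact} for $A$ and for $B$ consist of lattices in the same
vector spaces, with the same maps. In each middle term take a basis made of a basis of the left term
and lifts of a basis of the right term. The matrix relating these two bases is block triangular, so
\[
(A_K:B_K)(A_L:B_L)(A_{L'}:B_{L'})=(A_k:B_k)(A_0:B_0)(A_+:B_+).
\]
Now substitute $(A_0:B_0)=(A_k:B_k)\,t(A)/t(B)$ and $(A_+:B_+)=(A_F:B_F)\,Q(B)/Q(A)$.
\end{proof}

\subsection{The lattices of places}
For $M=F^H$ put $Y_M=N_H\bZ[S]$. If $w\in S_M$, then $N_H$ sends every place above $w$ to
\[
e_w=\sum_{\fP\mid w}[F_\fP:M_w]\,\fP .
\]
So the $e_w$ form a $\bZ$-basis of $Y_M$ and an $\bR$-basis of $V_M$. Local degrees multiply in
towers, whence
\begin{equation}\label{eq:ev}
e_v=\sum_{w\in S_M,\ w\mid v}[M_w:k_v]\,e_w\qquad\text{for }v\in S_k .
\end{equation}
The $Y_M$ form a system $Y$. Indeed, (a) holds because $gN_H=N_{gHg^{-1}}g$ and $N_H\in N_{H'}\bZ[G]$
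for $H'\leq H$, and (b) holds because $(1+\sigma)N_C=N_C(1+\sigma)=N_G$.

\begin{lem}\label{lem:places}
We have $Q(Y)=q^{\,r_S(K)-r_S(k)}$ and $t(Y)=\prod_{v\in S_k}d_v$.
\end{lem}
\begin{proof}
Dividing $\bZ[S]$ by $Y_L+Y_{L'}$ imposes the relations $\sigma\fP=-\fP$ and $\sigma'\fP=-\fP$ for all
$\fP\in S$. As $\sigma$ and $\sigma'$ generate $G$, these amount to $g\fP=\epsilon(g)\fP$ for all $g$
and $\fP$. Dividing further by $Y_K$ then imposes $q\fP=N_C\fP=0$. So $Y_F/Y_+$ has one cyclic summand
for each $v\in S_k$, namely
\[
\bZ\big/\big(q,\ 1-\epsilon(g):g\in D_v\big),
\]
where $D_v$ is a decomposition group at $v$. This summand has order $q$ if $D_v\leq C$, that is, if
$v$ splits in $K$. Otherwise it is trivial, since $q$ is odd. The number of split $v$ is
$|S_K|-|S_k|=r_S(K)-r_S(k)$, which gives $Q(Y)$.

By \eqref{eq:ev}, the torsion subgroup of $Y_L/Y_k$ has order $\prod_v\gcd_{w\mid v}[L_w:k_v]$. For
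fixed $v$, each $[L_w:k_v]$ has odd part $d_v$, because $[F:L]=2$. These degrees add up to the odd
number $q$, so their greatest common divisor is $d_v$.
\end{proof}

\subsection{The lattices of units}
The logarithm map $\lambda:E_F\to\bR[S]$, $\lambda(u)=\sum_{\fP\in S}\log\|u\|_\fP\,\fP$, is
$G$-equivariant with kernel $\mu(F)$. By the normalisation of the absolute values,
\begin{equation}\label{eq:log}
\lambda(u)=\sum_{w\in S_M}\log\|u\|_w\,e_w\qquad\text{for }u\in E_M .
\end{equation}
Fix one place $v_0\in S_k$, and put $z=e_{v_0}\in V_k$ and $\Lambda_M=\lambda(E_M)+\bZ z$.

\begin{lem}\label{lem:units}
The $\Lambda_M$ form a system $\Lambda$, and
\[
(Y_M:\Lambda_M)=[M:k]\,R_S(M),\qquad Q(\Lambda)=[E_F:E_LE_{L'}E_K],\qquad t(\Lambda)=t .
\]
\end{lem}
\begin{proof}
Let $u_1,\dots,u_r$ be a basis of $E_M/\mu(M)$. Form the square matrix whose rows are the coordinates
of $\lambda(u_1),\dots,\lambda(u_r),z$ in the basis $(e_w)$. The first $r$ rows have sum $0$, by
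\eqref{eq:log} and the product formula. The last has sum $[M:k]$, by \eqref{eq:ev}. Adding all other
columns to the last one shows that the determinant is $\pm[M:k]R_S(M)\neq0$. So
$\Lambda_M=\lambda(E_M)\oplus\bZ z$ is a lattice in $V_M$, and the first formula holds.

Conditions (a) and (b) hold because $G$ fixes $z$, and because conjugates and norms of $S$-units are
$S$-units. Finally,
\[
\Lambda_F/\Lambda_+\cong E_F/\mu(F)E_LE_{L'}E_K,\qquad \Lambda_L/\Lambda_k\cong E_L/\mu(L)E_k,
\]
and by \eqref{eq:mu} the factors $\mu(F)$ and $\mu(L)$ can be dropped.
\end{proof}

\section{Class number relations -- proofs of the theorems}\label{sec:main}
\subsection{Extensions of degree $2q$}
\begin{proof}[Proof of Theorem \ref{thm:q}]
The representations $\bQ[G]\oplus\bQ^2$ and $\bQ[G/C]\oplus\bQ[G/\langle\sigma\rangle]^2$ are
isomorphic, since both characters take the value $2q+2$ at the identity and $2$ elsewhere. Hence
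$\zeta_{F,S}\,\zeta_{k,S}^2=\zeta_{K,S}\,\zeta_{L,S}^2$. Compare leading coefficients at $0$. The roots
of unity cancel by \eqref{eq:mu}, leaving
\[
\frac{h_S(F)h_S(k)^2}{h_S(K)h_S(L)^2}=\frac{R_S(K)R_S(L)^2}{R_S(F)R_S(k)^2}.
\]
Now apply Proposition \ref{prop:compare} with $A=Y$ and $B=\Lambda$. We have $R_S(L')=R_S(L)$, because
the two fields are conjugate and $S$ is $G$-stable. So Lemmas \ref{lem:places} and \ref{lem:units} give
\[
\frac{2\cdot q\cdot q}{2q}\cdot\frac{R_S(K)R_S(L)^2}{R_S(F)R_S(k)^2}
=\frac{[E_F:E_LE_{L'}E_K]\cdot\prod_vd_v}{q^{\,r_S(K)-r_S(k)}\cdot t}.
\]
Dividing by $q$ proves the theorem.
\end{proof}

\subsection{Extensions of degree $2p$}
\begin{proof}[Proof of Theorem \ref{thm:p}]
For $q=p$, any two different involutions generate $G$, so Theorem \ref{thm:q} applies. We only have to
rewrite its constant.

First we show that $t=p^{(\delta-1)/2}$. Suppose that $u\in E_L$ has finite order modulo $E_k$. Then
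$\xi=\varpi(u)/u$ is a root of unity, so it lies in $K$ by \eqref{eq:mu}, and $u=\varpi^p(u)=\xi^pu$.
Thus $\xi^p=1$ and $u^p\in K\cap L=k$. Moreover, $\xi=1$ exactly when $u\in E_k$. So $u\mapsto\xi$
embeds the torsion subgroup of $E_L/E_k$ in the $p$-th roots of unity, and $t\in\{1,p\}$. We have
$t=p$ exactly when some $u\in L\setminus k$ satisfies $u^p\in E_k$. Such a $u$ generates $L$ over $k$,
and has infinite order by \eqref{eq:mu}. So $t=p$ if and only if $\delta=3$.

Next, let $n_1,n_2,n_p,a$ be the numbers of $v\in S_k$ with decomposition group of order $1,2,p,2p$.
Such a $v$ has respectively $2,1,2,1$ places above it in $K$ and $2p,p,2,1$ places above it in $F$, and
$d_v=1,1,p,p$. Hence
\[
r_S(k)=n_1+n_2+n_p+a-1,\qquad r_S(K)-r_S(k)=n_1+n_p,\qquad\frac{r_S(F)-r_S(K)}{p-1}=2n_1+n_2,
\]
which gives $\alpha=2a-2n_1-1-\delta$. The constant in Theorem \ref{thm:q} is $p$ raised to the power
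\[
(n_p+a)-\frac{\delta-1}{2}-(n_1+n_p+1)=a-n_1-\frac{1+\delta}{2}=\frac{\alpha}{2}.\qedhere
\]
\end{proof}

\section{Examples}\label{sec:examples}
We first recover Halter-Koch's formula, for all odd $q$.

\begin{cor}
In Theorem \ref{thm:q}, let $k=\bQ$ and let $S$ be the set of Archimedean places. Then
\[
[E_F:E_LE_{L'}E_K]=q^{\,r_S(K)+1}\,\frac{h(F)}{h(K)h(L)^2}.
\]
\end{cor}
\begin{proof}
Here $d_\infty=1$ and $r_S(\bQ)=0$. A unit of $L$ of finite order modulo $E_\bQ=\{\pm1\}$ is a root of
unity, so $t=1$ by \eqref{eq:mu}.
\end{proof}

\begin{ex}
The factors $d_v$ and $t$ can both be non-trivial. Take $k=\bQ$, $L=\bQ(\sqrt[3]{2})$ and
$K=\bQ(\sqrt{-3})$. Start with the Archimedean places, and add to $S$ the unique place of $F$ above
$2$. In each of the five fields, the prime above $2$ is generated by $2$ or by a cube root of $2$, so
the $S$-class numbers do not change. Neither does the unit index, because $E_F$ and $E_LE_{L'}E_K$ both
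acquire the direct factor $\langle\sqrt[3]{2}\rangle$. Accordingly, the constant in Theorem \ref{thm:q}
stays equal to $1/3$: the new factor $d_2=3$ is cancelled by $t$, which rises from $1$ to $3$.
\end{ex}

\end{document}
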